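# A false theta transformation by averaging Jacobi's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghava recently expressed the odd moments of a twisted false theta series as convergent series of derivatives of the Dawson integral. We show that this formula is the classical theta transformation, rescaled by $\cos\theta$ and integrated over $0<\theta<\pi/2$. The resulting proof is self-contained. It needs no Poisson summation for non-smooth functions, no Fourier representation of the Dawson integral, and no asymptotic estimate for it. The same method gives the radial limits at roots of unity without contour integration.

## 1. Introduction

Write $T_k=k(k+1)/2$, $\mathbf e(x)=e^{2\pi ix}$ and
$$\operatorname{Daw}(x)=\int_0^x e^{y^2-x^2}\,dy .$$
Let $\lambda=\mathbf e(u/h)$ be a root of unity of even order $h$. Since $u$ is prime to $2h$, we can choose $v$ with $uv\equiv-1\pmod{2h}$. Put
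$$\lambda^*=\mathbf e(v/h),\qquad \omega=\frac1{\sqrt h}\sum_{k=0}^{h-1}\lambda^{T_k}\cos\frac{(2k+1)\pi}{2h}.$$
These are the numbers $\lambda^*$ and $\omega_\lambda$ of [R], whose main theorem is the following.

**Theorem 1** ([R, Theorem 3.1]). *Let $\alpha,\beta>0$ with $\alpha\beta=4\pi^2/h^2$. Then*
$$\alpha^{1/4}\sum_{k\ge0}\lambda^{T_k}e^{-\alpha(2k+1)^2/8}=\omega\,\beta^{1/4}\sum_{k\ge0}(\lambda^*)^{T_k}e^{-\beta(2k+1)^2/8},\tag{1}$$
*and for every $n\ge0$*
$$\begin{aligned}&\alpha^{n+3/4}\sum_{k\ge0}\lambda^{T_k}(2k+1)^{2n+1}e^{-\alpha(2k+1)^2/8}\\&\qquad=(-2)^n\omega\sqrt{\frac8\pi}\,\beta^{1/4}\sum_{k\ge0}(\lambda^*)^{T_k}\operatorname{Daw}^{(2n+1)}\!\Big((2k+1)\sqrt{\beta/8}\Big).\end{aligned}\tag{2}$$
*All these series converge absolutely.*

### Previous work

Formula (1) is classical. The only earlier proof of (2) that I know is Raghava's. It has four ingredients.

- **(a)** The finite Fourier transform of the twist modulo $4h$, computed by separate arguments at odd and even frequencies.
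- **(b)** The identification of $\operatorname{Daw}^{(2n+1)}$, up to scaling, with the Fourier transform of $|y|^{2n+1}e^{-y^2}$, through a differential equation.
- **(c)** An asymptotic estimate for each $\operatorname{Daw}^{(2n+1)}$, obtained by $2n+4$ integrations by parts.
- **(d)** The Poisson summation theorem for functions whose transforms decay only polynomially. Its hypothesis is checked by (c).

Related transformation laws for false theta functions have been obtained with Eichler integrals [LZ, Z], regularised integrals [CM] and modular completions [BN]. A similar series of error functions, for the character modulo 12, was found by Costin and Garoufalidis [CG, Theorem 4] as a median Borel sum. Han, Li, Sauzin and Sun [HLSS] identify partial theta series with periodic coefficients with such sums. That route uses contour deformation and Borel summation.

### What is new

The contribution of this note is the proof in Section 2. The theta transformation relates two scales $a,b$ with fixed product, so it also holds for $a/\cos\theta$ and $b\cos\theta$. Integrating its derivatives over $\theta$ gives the odd moments on one side and, directly from the definition, the Dawson integral on the other.

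This removes (b), (c) and (d). The only Fourier transform used is that of the Gaussian, which (1) already requires. Absolute convergence comes from a geometric series, and (a) shrinks to one shift of an index. The argument also proves Theorem 1 for complex $\alpha$ with $\operatorname{Re}\alpha>0$.

Two known ideas lie behind the argument. A false theta series is a half-derivative of a theta series [LZ, Z], and Dawson's function is a half-integral of an exponential [OS]. No result from these sources is used.

Section 3 derives the radial limit theorem of [R]. It shows that (c) is not needed there either, and it avoids the contour integration of [R, Lemma 4.1]. Section 4 is independent. It gives a short self-contained proof, by a known method, of the factorisation behind the Euler exponents in [R].

## 2. Proof of Theorem 1

For odd $m=2k+1$ put $\chi(m)=\lambda^{T_k}$ and $\chi^*(m)=(\lambda^*)^{T_k}$. Both functions are even, because $T_{-1-k}=T_k$. Also
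$$\chi(m+2h)=-\chi(m),$$
because $T_{k+h}-T_k\equiv h/2\pmod h$. Throughout Sections 2 and 3, $m$ runs over odd integers. Put
$$g(x)=e^{-x^2},\qquad a=\sqrt{\alpha/8},\qquad b=\sqrt{\beta/8}.$$
The hypothesis becomes $ab=\pi/(4h)$.

### Step 1. A shift of index

The expression
$$s(k,j)=\lambda^{T_k}\,\mathbf e\Big(\frac{(2k+1)(2j+1)}{4h}\Big)=\mathbf e\Big(\frac1{4h}\Big)\,\mathbf e\Big(\frac{uk(k+1)+2jk+j+k}{2h}\Big)$$
has period $h$ in $k$. Replacing $k$ by $k+vj$ turns the last numerator into
$$uk(k+1)+k+vj(j+1)+(uv+1)\,j\,(2k+1+vj).$$
Since $2h$ divides $uv+1$, we get $s(k+vj,j)=(\lambda^*)^{T_j}s(k,0)$. Hence
$$\sum_{k\bmod h}s(k,j)=(\lambda^*)^{T_j}\sum_{k\bmod h}s(k,0)=\sqrt h\,\omega\,\chi^*(2j+1).\tag{3}$$
For the last equality, average the sum with its image under $k\mapsto-1-k$.

### Step 2. The theta identity

Fix a real $x$ and let $f(y)=e^{-y^2+2ixy}$. Jacobi's formula reads
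$$\sum_{l\in\mathbb Z}(-1)^lf(z+2hal)=\frac{\sqrt\pi}{2ha}\sum_{m}g(x-bm)\,e^{2ibmz}.$$
Indeed, the left side is smooth in $z$ and changes sign under $z\mapsto z+2ha$. It therefore equals its Fourier series in the functions $e^{2ibmz}$, whose coefficients are the Gaussian integrals $\frac1{2ha}\int_{\mathbb R}f(y)e^{-2ibmy}\,dy$.

Put $z=(2k+1)a$, multiply by $\lambda^{T_k}$, and sum over $0\le k<h$. By (3) and $\sqrt{\pi h}/(2ha)=\sqrt{b/a}$,
$$\sqrt a\sum_m\chi(m)\,g(am)\,e^{2iamx}=\omega\sqrt b\sum_m\chi^*(m)\,g(x-bm).$$
These Gaussian series can be differentiated termwise. Differentiate $2r$ times at $x=0$ and pair $m$ with $-m$:
$$(-4)^r\sqrt a\sum_{m>0}\chi(m)(am)^{2r}g(am)=\omega\sqrt b\sum_{m>0}\chi^*(m)\,g^{(2r)}(bm).\tag{4}$$
The case $r=0$ is (1).

### Step 3. The average

Write $c=\cos\theta$. For $x>0$,
$$\int_0^{\pi/2}\frac{g(x/c)}{c^2}\,d\theta=\frac{\sqrt\pi}{2x}\,g(x),\qquad \int_0^{\pi/2}c^{2n+1}g^{(2n+2)}(cx)\,d\theta=-2\operatorname{Daw}^{(2n+1)}(x).\tag{5}$$
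For the first formula, substitute $y=\tan\theta$. For the second, put $y=x\sin\theta$ in the definition of $\operatorname{Daw}$. This gives $-2\operatorname{Daw}(x)=\int_0^{\pi/2}g'(cx)\,d\theta$, which we differentiate $2n+1$ times.

Now apply (4) with $r=n+1$ to the pair $(a/c,\,bc)$, and multiply by $c^{2n+1/2}$:
$$(-4)^{n+1}\sqrt a\sum_{m>0}\chi(m)(am)^{2n+2}\,\frac{g(am/c)}{c^2}=\omega\sqrt b\sum_{m>0}\chi^*(m)\,c^{2n+1}g^{(2n+2)}(cbm).$$
Both sides remain integrable over $0<\theta<\pi/2$ when the terms are replaced by their absolute values. On the left this follows from (5). On the right, $|g^{(2n+2)}(y)|\le Ce^{-y}$ for $y\ge0$, so
$$\sum_{m>0}c^{2n+1}\big|g^{(2n+2)}(cbm)\big|\le\frac{Cc}{e^{cb}-1}\le\frac Cb .$$
By Fubini's theorem we may integrate termwise, and the resulting series converge absolutely. By (5) the result is
$$(-4)^n\sqrt{\pi a}\sum_{m>0}\chi(m)(am)^{2n+1}g(am)=\omega\sqrt b\sum_{m>0}\chi^*(m)\operatorname{Daw}^{(2n+1)}(bm).$$
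Since $a^2=\alpha/8$ and $b^2=\beta/8$, this is (2). $\qquad\blacksquare$

**Remark 1 (complex parameters).** With $b=\pi/(4ha)$, both sides of (4) are holomorphic in the sector $|\arg a|<\pi/4$, so (4) holds there. Formulas (5) hold in the same sector. We have $|g(am/c)|=g(\rho m/c)$ with $\rho^2=\operatorname{Re}a^2>0$, and $|g^{(2n+2)}(y)|\le Ce^{-|y|}$ on the ray through $b$. So Step 3 applies unchanged, and Theorem 1 holds for $\operatorname{Re}\alpha>0$ with principal powers.

**Remark 2 (the phase).** The proof never needs the size of $\omega$. It can be read off from (3): the unitary $h\times h$ matrix with entries $h^{-1/2}\mathbf e\big((2j+1)(2k+1)/4h\big)$ sends $(\lambda^{T_k})_k$ to $\omega\,((\lambda^*)^{T_j})_j$. Hence $|\omega|=1$.

## 3. The radial limits

For $|q|<1$ let
$$N_n(q)=\sum_{k\ge0}(2k+1)^{2n+1}(-q)^{T_k},\qquad D=N_0 .$$

**Theorem 2** ([R, Theorem 4.2]). *Let $\zeta=-\lambda$. The limit $L_n=\lim_{t\to0^+}N_n(\zeta e^{-t})$ exists, and*
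$$L_n=(-1)^{n+1}\frac{\omega}{\sqrt h}\,(2n+1)!\,\Big(\frac{2h}\pi\Big)^{2n+2}\sum_{m>0}\frac{\chi^*(m)}{m^{2n+2}}\ne0.\tag{6}$$
*In particular $N_n/D$ tends radially to $L_n/L_0\ne0$. For every $J\ge1$, as $t\to0^+$,*
$$N_n(\zeta e^{-t})=e^{t/8}\sum_{j=0}^{J-1}\frac{L_{n+j}}{j!}\Big(-\frac t8\Big)^j+O(t^J).\tag{7}$$
*For $|x|<\pi/(2h)$,*
$$\sum_{n\ge0}L_n\frac{x^{2n+1}}{(2n+1)!}=-\frac1{\cosh hx}\sum_{k=0}^{h/2-1}\lambda^{T_k}\sinh\big((h-1-2k)x\big).\tag{8}$$
*In particular $L_0=\sum_{k=0}^{h-1}k\lambda^{T_k}$.*

*Proof.* We integrate the theta identity, as in Riemann's proof of the functional equation of the zeta function. Put $\kappa=\pi/(4h)$. For $y>0$, (4) says
$$H_r(y):=\sum_{m>0}\chi(m)m^{2r}e^{-m^2y^2}=\frac{\omega\sqrt\kappa}{(-4)^r\,y^{2r+1}}\sum_{m>0}\chi^*(m)\,g^{(2r)}(\kappa m/y).\tag{9}$$
The right side tends to $0$ as $y\to0^+$, and the left side is $O(e^{-y^2})$ for $y\ge1$. So $H_r(y)=O(e^{-y^2})$ on all of $(0,\infty)$.

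For $s>0$, termwise integration gives
$$V_n(s):=\sum_{m>0}\chi(m)m^{2n+1}e^{-sm^2}=\frac2{\sqrt\pi}\int_0^\infty H_{n+1}\big(\sqrt{s+y^2}\,\big)\,dy .$$
Also $N_n(\zeta e^{-t})=e^{t/8}V_n(t/8)$. By dominated convergence, $L_n$ exists and equals $\frac2{\sqrt\pi}\int_0^\infty H_{n+1}(y)\,dy$.

Insert the right side of (9), with $r=n+1$. The substitution $w=\kappa m/y$ and integration by parts give
$$\int_0^\infty g^{(2r)}(\kappa m/y)\,\frac{dy}{y^{2r+1}}=\frac1{(\kappa m)^{2r}}\int_0^\infty w^{2r-1}g^{(2r)}(w)\,dw=\frac{(2r-1)!}{(\kappa m)^{2r}}.$$
With absolute values the integral is $O(m^{-2r})$, so termwise integration is allowed. This proves the formula in (6). It is nonzero because $|\omega|=1$, $\chi^*(1)=1$ and $\sum_{m\ge3}m^{-2}<1$.

Since $V_n'=-V_{n+1}$ and every $V_n$ has a limit at $0$, each $V_n$ is smooth on $[0,\infty)$. Taylor's theorem gives (7).

For (8), use the standard integral
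$$e^{-mx}=\frac x{\sqrt\pi}\int_0^\infty e^{-m^2y^2-x^2/(4y^2)}\,\frac{dy}{y^2}\qquad(m,x>0).$$
Integrate (9) with $r=0$ against $x\pi^{-1/2}y^{-2}e^{-x^2/(4y^2)}$. Both sides converge absolutely, and we obtain
$$\sum_{m>0}\chi(m)e^{-mx}=\frac{\omega x}{\sqrt h}\sum_{m>0}\frac{\chi^*(m)}{x^2+(2\kappa m)^2}.$$
For $0<x<2\kappa$, expanding in powers of $x$ and using (6) shows that the right side is $-\sum_nL_nx^{2n+1}/(2n+1)!$. By $\chi(m+2h)=-\chi(m)$, the left side is a geometric series with sum
$$\frac1{2\cosh hx}\sum_{k=0}^{h-1}\lambda^{T_k}e^{(h-1-2k)x}.$$
Pair $k$ with $h-1-k$, using $\lambda^{T_{h-1-k}}=-\lambda^{T_k}$. This gives (8) on $(0,2\kappa)$, and hence on the disc. The coefficient of $x$, with the same pairing, gives the formula for $L_0$. $\qquad\blacksquare$

## 4. The factorisation and the Euler exponents

Raghava proves his second principal result from the Rogers–Fine identity and an analytic continuation, by way of a sum-of-tails identity from [AJO]. A formal recursion is enough. The method is the one Zagier [Z] used for the eta function, and I claim no novelty for it.

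Let $\psi(q)=\sum_{k\ge0}q^{T_k}$, and define two counts for $N\ge1$.

- $c_N'$ is the number of divisors of $N$ if $N$ is odd, and the number of divisors of $N$ that are multiples of $4$ if $N$ is even.
- $c_N''$ is the number of pairs consisting of an even $M\ge2$ and a partition of $N$ in which every part is at least $M$ and every part $\equiv2\pmod4$ is less than $2M$.

Put $c_N=c_N'+c_N''$. Then $c_N\ge1$: for odd $N$ use the divisor $1$, and for even $N$ use $M=N$ and the one-part partition.

**Theorem 3** ([R, Theorems 6.3 and 7.1]). *For $|q|<1$,*
$$D(q)=\psi(-q)\Big(1-2\sum_{N\ge1}c_Nq^N\Big).$$
*Let $\ell_r$ count the Lyndon words of weight $r$ over an ordered alphabet with $2c_j$ letters of weight $j$ for each $j\ge1$. In the formal Euler product of $D$, the exponent of $1-q^r$ is $\ell_r$ if $r\equiv2\pmod4$, and $\ell_r+1$ otherwise. Moreover $\ell_r\ge2c_r\ge2$.*

*Proof.* Work in $\mathbb Z[[q,z]]$, with $(x;q)_n=\prod_{0\le j<n}(1-xq^j)$. Put
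$$t_n(z)=\frac{(zq^2;q^2)_n}{(-zq;q^2)_{n+1}},\qquad S(z)=(1-z)\sum_{n\ge0}t_n(z)z^n,\qquad B=\sum_{n\ge0}t_n(z)(zq^2)^n .$$
We have $(1+zq)t_0=1$, and $(1+zq^{2n+1})t_n=(1-zq^{2n})t_{n-1}$ for $n\ge1$. Multiplying by $z^n$ and summing gives
$$S(z)=1-zq(1+zq)B.$$
The relation $(1+zq)t_{n+1}(z)=(1-zq^2)t_n(zq^2)$ gives $(1+zq)B=1+zq^2S(zq^2)$. Therefore
$$S(z)=1-zq-z^2q^3S(zq^2).$$
Since $T_{k+2}-T_k=2k+3$, comparing coefficients gives $S(z)=\sum_{k\ge0}(-q)^{T_k}z^k$. Thus $S(1)=\psi(-q)$ and $D=S(1)+2S'(1)$.

Put $P_n(z)=t_n(z)/t_\infty(z)$. The definition of $S$ becomes
$$S(z)=t_\infty(z)\Big(1+(1-z)\sum_{n\ge0}\big(P_n(z)-1\big)z^n\Big).$$
As $P_n\equiv1\pmod{q^{2n+2}}$, the coefficient of each power of $q$ here is a polynomial in $z$. We may therefore evaluate at $z=1$ and take the logarithmic derivative there. Using $1+q^j=(1-q^{2j})/(1-q^j)$, we obtain
$$\psi(-q)=t_\infty(1)=\prod_{r\not\equiv2\ (4)}(1-q^r)\tag{10}$$
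and
$$-\frac{S'(1)}{S(1)}=\sum_{j\ge2\text{ even}}\frac{q^j}{1-q^j}+\sum_{j\ge1\text{ odd}}\frac{q^j}{1+q^j}+\sum_{n\ge0}\big(P_n(1)-1\big).$$

In the first two sums, each even divisor of $N$ contributes $1$ to the coefficient of $q^N$, and each odd divisor contributes $(-1)^{N-1}$. For even $N$, an odd divisor $j$ cancels the divisor $2j$. So this coefficient is $c_N'$.

In the third sum, with $M=2n+2$,
$$P_n(1)=\prod_{j\ge M}\frac1{1-q^j}\prod_{j>M\text{ odd}}(1-q^{2j}).$$
This generates the partitions allowed for $M$, so the coefficient of $q^N$ is $c_N''$. The factorisation follows formally. It holds for $|q|<1$ because, by (10), $\psi(-q)$ has no zeros there.

The last step is as in [R]. By the Chen–Fox–Lyndon theorem, every word is uniquely a nonincreasing product of Lyndon words [L, Theorem 5.1.5]. Hence $1-2\sum_Nc_Nq^N=\prod_r(1-q^r)^{\ell_r}$, and multiplying by (10) gives the exponents. Single letters are Lyndon words, so $\ell_r\ge2c_r$. $\qquad\blacksquare$
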